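\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sig}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\dSig}{\partial\Sigma}
\newcommand{\Sgb}{\overline{\Sigma}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[An elementary proof of an index estimate]{An elementary proof of the index estimate for noncompact free boundary minimal surfaces}
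\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 58E12}
\keywords{Free boundary minimal surfaces; Morse index; bounded harmonic fields; Dirichlet problem}

\begin{abstract}
Let $\Sig$ be a complete, connected, noncompact, orientable free boundary minimal surface of finite index in a domain $\Om\subset\R^3$. Suppose that it has genus $g$, a compact boundary with $k\ge1$ components, and $r$ ends of multiplicities $d_1,\dots,d_r$. Cavalcante, Mendes and dos Santos showed that
\[
\Ind(\Sig)\ \ge\ \frac13\Bigl(2g+k+2\sum_{j=1}^r(d_j+1)-2\Bigr)
\]
when the mean curvature of $\dOm$ is nonnegative and not identically zero along $\dSig$. We give a short proof. Our test fields are bounded, harmonic and normal to the boundary. With this boundary condition, enough of them can be produced from closed one-forms by solving one Dirichlet problem. No weighted spaces, eigenfunctions, Hodge theorem or Riemann--Roch theorem are used. A brief additional argument shows that nonnegative mean curvature suffices, which answers a question of those authors.
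\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Many lower bounds for the Morse index of a minimal surface go back to an observation of Ros \cite{Ros}: the Euclidean coordinates of a harmonic vector field are good test functions for the second variation of area. Chodosh and Máximo \cite{CM1,CM2} allowed the fields to have poles, and so brought the ends and their multiplicities into the estimate. Sargent \cite{Sargent} and Ambrozio, Carlotto and Sharp \cite{ACS} treated compact free boundary hypersurfaces, and Hong and Saturnino \cite{HS} described the noncompact free boundary surfaces of finite index. Building on these works, Cavalcante, Mendes and dos Santos \cite{CMS} proved an index estimate for noncompact surfaces with compact boundary. In this note we give an elementary proof of their estimate and remove one of its hypotheses.

\subsection{The setting and the results}\label{subsec:setting}

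We fix an unbounded smooth domain $\Om\subset\R^3$ and a complete, noncompact, orientable minimal surface $\Sig$ immersed in $\Om$. Its boundary is compact and nonempty, and $\Sig$ meets $\dOm$ orthogonally along it. As in \cite[\S2]{CMS}, the surface is connected and has finite Morse index. Let $H_{\dOm}$ be the mean curvature of $\dOm$ for the outward normal. Let $g$ be the genus of $\Sig$, let $k$ be the number of its boundary curves, and let $d_1,\dots,d_r$ be the multiplicities of its ends. We put
\[
m:=2g+k+2\sum_{j=1}^r(d_j+1)-2 .
\]
Since $k$, $r$ and the $d_j$ are positive integers, $m\ge3$.

\begin{theorem}[{\cite[Thm.~1.1]{CMS}}]\label{thm:main}
If $H_{\dOm}\ge0$ along $\dSig$, with strict inequality at some point, then $\Ind(\Sig)\ge m/3$.
\end{theorem}

Without the strict inequality, the bound obtained in \cite[Thm.~1.2]{CMS} does not involve the ends. We show that in fact nothing is lost.

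\begin{theorem}\label{thm:weak}
If $H_{\dOm}\ge0$ along $\dSig$, then $\Ind(\Sig)\ge m/3$.
\end{theorem}

Equality holds for the half-catenoid bounded by its waist circle in a half-space, which has $m=3$ and index one.

\subsection{The dimension count}

The main work in Theorem~\ref{thm:main} is to find $m$ independent test fields. In \cite{CMS} they are tangent to $\dSig$ and lie in a weighted $L^2$ space. The dimension of that space is computed from Laurent expansions, a relation among residues, a Dirichlet problem, a Neumann problem and the Hodge theorem. A second route, sketched in \cite[\S3.6]{CMS}, is to reflect the forms to the Schottky double, apply the Riemann--Roch theorem and pass to a real subspace. Batista and Martins \cite{BM} follow this route for surfaces with noncompact boundary, and Lu \cite{Lu} follows it for capillary surfaces in a half-space. The method of \cite{BM} also applies to compact boundary, and it is the simplest earlier approach to Theorem~\ref{thm:main} known to us.

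We avoid both computations by using fields that are \emph{normal} to $\dSig$. Let $V$ be the space of bounded harmonic vector fields on $\Sig$ with this property.

\begin{proposition}\label{prop:dim}
$\dim V\ge m$.
\end{proposition}

The proof follows the decomposition
\[
m=-\chi(\Sig)+\sum_{j=1}^r(2d_j+1).
\]
The first term counts closed one-forms that vanish on the tangent lines of $\dSig$. The second counts harmonic functions with bounded gradient on the ends. Any combination of these becomes harmonic after subtracting the differential of a function that vanishes on $\dSig$. That function solves a Dirichlet problem, so there is no compatibility condition to check.

Correcting a local model in this way is the classical construction of harmonic differentials \cite[Ch.~II]{FK}, and a version of it appears in \cite[\S4.4]{CMS}. Normal harmonic forms were used for compact hypersurfaces in \cite{ACS}. Harmonic functions of polynomial growth on surfaces of finite total curvature were counted by Li and Tam \cite{LT}.

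\subsection{From harmonic fields to the index}

The remaining steps are known for tangential fields, and we include their short proofs. The identity of Lemma~\ref{lem:key} is the counterpart of \cite[Lem.~6.1]{CMS} and originates in \cite{Ros}. We derive it from the Bochner formula, as in \cite[\S4]{BM}. Boundedness of the fields makes a weight unnecessary, as in \cite[\S7]{BM} and \cite[\S3]{Lu}. Eigenfunctions are avoided by fixing a compactly supported negative space, as in \cite[\S6]{BM}.

\subsection{The case of vanishing mean curvature}

Theorem~\ref{thm:weak} answers the question raised in \cite[\S1.4]{CMS}. When $H_{\dOm}$ vanishes along $\dSig$, the arguments of \cite{BM,Lu} leave room for one exceptional field. We remove this loss by choosing between normal and tangential fields according to the second fundamental form of $\Sig$ at a boundary point. In the flat case we use instead that a tangent field has only two nonzero coordinates, together with a boundary argument of Mendes \cite{Mendes} (see also \cite[\S5]{BM}).

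\subsection{Organization}

Notation and background are in Section~\ref{sec:prelim}. We prove Proposition~\ref{prop:dim} in Section~\ref{sec:dim} and compute the second variation in Section~\ref{sec:boundary}. The proof of Theorem~\ref{thm:main} ends in \S\ref{subsec:proof-main}, and \S\ref{subsec:proof-weak} is needed only for Theorem~\ref{thm:weak}.

\section{Preliminaries}\label{sec:prelim}

Functions, fields and forms are smooth up to the boundary. The connections of $\R^3$ and $\Sig$ are $D$ and $\nabla$. We write $N$ for a unit normal of $\Sig$ and $A=DN$ for its shape operator. Along $\dSig$, let $\tau$ be a unit tangent and $\nu$ the outward conormal, which is also the outward normal of $\dOm$. If $\II$ is the second fundamental form of $\dOm$, then
\begin{equation}\label{eq:H}
\II(\tau,\tau)=\langle D_\tau\nu,\tau\rangle,\qquad H_{\dOm}=\II(\tau,\tau)+\II(N,N).
\end{equation}

\subsection{The index form}\label{subsec:index}

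For functions $u,v$, at least one of which has compact support, set
\[
\cQ(u,v)=\int_\Sig\bigl(\langle\nabla u,\nabla v\rangle-|A|^2uv\bigr)\dd\mu-\int_{\dSig}\II(N,N)\,uv\dd\sigma .
\]
For maps into $\R^3$ we sum over the three coordinates. The index $n=\Ind(\Sig)$ is the largest dimension of a subspace of $C_c^\infty(\Sig)$ on which $\cQ$ is negative definite. Supports are allowed to meet $\dSig$.

Fix such a subspace $W$, with basis $w_1,\dots,w_n$, and let $W^\perp$ be its $\cQ$-orthogonal complement in $C_c^\infty(\Sig)$. Then
\begin{equation}\label{eq:nonneg}
\cQ(u,u)\ge0\quad\text{for all }u\in W^\perp,
\end{equation}
since otherwise $\cQ$ would be negative definite on the larger space $W\oplus\R u$.

\subsection{The compactification and the ends}

The numbers $g$, $r$ and $d_j$ are defined through the following result, which we state in the case we need.

\begin{theorem}[Hong--Saturnino {\cite[Thm.~1.4]{HS}}]
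A surface $\Sig$ as in \S\ref{subsec:setting} has finite total curvature and is conformal to $\Sgb\setminus\{p_1,\dots,p_r\}$, where $\Sgb$ is a compact Riemann surface with boundary.
\end{theorem}

The $p_j$ are interior points because $\dSig$ is compact. Choose disjoint closed coordinate disks $U_j=\{|z|\le1\}$ in the interior of $\Sgb$, centered at the $p_j$, and write $z=|z|e^{i\theta}$. The Weierstrass differentials of $\Sig$ are meromorphic at $p_j$, and their highest pole order is $d_j+1$, where $d_j\ge1$ is the multiplicity of the end; see \cite{JM} and \cite[\S2.4]{CM2}. Hence the induced metric on $U_j\setminus\{p_j\}$ is $\lambda_j^2|dz|^2$, with
\begin{equation}\label{eq:metric}
\lambda_j\ge c\,|z|^{-d_j-1}\quad\text{for some }c>0 .
\end{equation}

\subsection{Harmonic fields}

A tangent field $\xi$ is \emph{harmonic} if its dual one-form $\omega$ satisfies $d\omega=d{\star}\omega=0$. Equivalently, $\nabla\xi$ is symmetric and trace-free. The field is normal to $\dSig$ exactly when $\omega$ vanishes on $T\dSig$.

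\begin{lemma}\label{lem:unique}
A harmonic field that vanishes on an arc of $\dSig$ vanishes everywhere.
\end{lemma}

\begin{proof}
In a conformal half-disk coordinate along the arc, $\omega=\Real(F\,dz)$ with $F$ holomorphic and zero on the diameter. By Morera's theorem, the extension of $F$ by zero to the full disk is holomorphic. So $F\equiv0$, and the identity theorem gives $\omega\equiv0$ on the connected surface $\Sig$.
\end{proof}

\subsection{The cut-off functions}

Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $t\ge1$, put $\varphi_t=\zeta(-t^{-1}\log|z|)$ on each $U_j\setminus\{p_j\}$ and $\varphi_t=1$ elsewhere. Then $\varphi_t\in C_c^\infty(\Sig)$ equals $1$ near $\dSig$, and it equals $1$ near any given compact set once $t$ is large. The Dirichlet integral is conformally invariant, so
\begin{equation}\label{eq:cutoff}
\int_\Sig|\nabla\varphi_t|^2\dd\mu=\frac Ct,\qquad C:=2\pi r\int_\R\zeta'(s)^2\dd s .
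\end{equation}

\section{The dimension of the space of bounded fields}\label{sec:dim}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
For each $j$, fix $\psi_j\in C^\infty(\Sgb)$ supported in the interior of $U_j$ and equal to $1$ near $p_j$.

\medskip
\noindent\textbf{Step 1: forms from the topology.}
Let $H^1(\Sig,\dSig)$ be the space of closed one-forms on $\Sig$ that vanish on $T\dSig$, modulo differentials of functions that vanish on $\dSig$. No condition is imposed at the ends. In the exact de Rham sequence
\[
H^0(\Sig)\to H^0(\dSig)\to H^1(\Sig,\dSig)\to H^1(\Sig)\to H^1(\dSig),
\]
the first space has dimension $1$ and both boundary spaces have dimension $k$. Therefore
\[
\dim H^1(\Sig,\dSig)\ \ge\ \dim H^1(\Sig)-1=2g+k+r-2 .
\]
Choose $2g+k+r-2$ closed forms representing independent classes. On a punctured disk $U_j\setminus\{p_j\}$, each of them can be written as $a\,d\theta+dv$, with $a\in\R$ and $v$ a function. Subtracting $d(\psi_jv)$ does not change its class. We may thus assume that each form is a constant multiple of $d\theta$ near each puncture. Let $Z$ be the span of these forms.

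\medskip
\noindent\textbf{Step 2: functions from the ends.}
Let $P$ be the span of the functions
\[
\psi_j\log|z|,\qquad \psi_j\Real z^{-\ell},\qquad \psi_j\Imag z^{-\ell}\qquad(1\le j\le r,\ 1\le\ell\le d_j).
\]
No nontrivial combination of them is bounded, as its Fourier coefficients on small circles about the $p_j$ show. In particular $\dim P=\sum_j(2d_j+1)$, and $\dim(Z\oplus P)=m$.

\medskip
\noindent\textbf{Step 3: the Dirichlet problem.}
Given $(\alpha,h)\in Z\oplus P$, the form $\beta=\alpha+dh$ is closed and vanishes on $T\dSig$. Near $p_j$ it is a combination of $d\theta$, $d\log|z|$, $d\Real z^{-\ell}$ and $d\Imag z^{-\ell}$ with $\ell\le d_j$. So near $p_j$ it satisfies $d{\star}\beta=0$, and its coefficients in the coordinate $z$ are $O(|z|^{-d_j-1})$.

Thus $d{\star}\beta$ extends by zero to a smooth two-form on $\Sgb$, and there is a unique $f\in C^\infty(\Sgb)$ with
\[
d{\star}df=d{\star}\beta\ \text{ on }\Sgb,\qquad f=0\ \text{ on }\dSig .
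\]
Indeed, in any smooth conformal metric on $\Sgb$, this is Poisson's equation with zero boundary values on a compact connected manifold with nonempty boundary \cite[Ch.~5, \S1]{Taylor}. The form
\[
\omega=\alpha+dh-df
\]
is closed and coclosed, and it vanishes on $T\dSig$. Its coefficients near $p_j$ are still $O(|z|^{-d_j-1})$, so its length in the induced metric is bounded by \eqref{eq:metric}. Its dual field therefore belongs to $V$.

The linear map $(\alpha,h)\mapsto\omega$ is injective. If $\omega=0$, then $\alpha=d(f-h)$ with $f-h=0$ on $\dSig$, so $\alpha=0$ by the choice of $Z$. Then $f-h$ is constant, so $h$ is bounded, and $h=0$ by Step~2. Hence $\dim V\ge m$.
\end{proof}

\section{The boundary term}\label{sec:boundary}

\begin{lemma}\label{lem:key}
Let $\xi$ be a harmonic field normal to $\dSig$, and let $\varphi\in C_c^\infty(\Sig)$ equal $1$ near $\dSig$. Then
\begin{equation}\label{eq:key}
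\cQ(\varphi\xi,\varphi\xi)=\int_\Sig|\nabla\varphi|^2|\xi|^2\dd\mu-\int_{\dSig}H_{\dOm}|\xi|^2\dd\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Minimality gives $|A\xi|^2=\frac12|A|^2|\xi|^2$, and the Gauss curvature is $K=-\frac12|A|^2$. Since $|D\xi|^2=|\nabla\xi|^2+|A\xi|^2$, the Bochner formula yields
\[
|D\xi|^2-|A|^2|\xi|^2=|\nabla\xi|^2+K|\xi|^2=\tfrac12\Delta|\xi|^2 .
\]
It follows that
\[
|D(\varphi\xi)|^2-|A|^2|\varphi\xi|^2=|\nabla\varphi|^2|\xi|^2+\tfrac12\diver\bigl(\varphi^2\nabla|\xi|^2\bigr),
\]
and the divergence theorem gives
\begin{equation}\label{eq:length}
\cQ(\varphi\xi,\varphi\xi)=\int_\Sig|\nabla\varphi|^2|\xi|^2\dd\mu+\int_{\dSig}\Bigl(\tfrac12\p_\nu|\xi|^2-\II(N,N)|\xi|^2\Bigr)\dd\sigma .
\end{equation}
Along $\dSig$ write $\xi=a\nu$. Because $\diver\xi=0$,
\[
\tfrac12\p_\nu|\xi|^2=a\langle\nabla_\nu\xi,\nu\rangle=-a\langle\nabla_\tau\xi,\tau\rangle=-a^2\,\II(\tau,\tau).
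\]
Now \eqref{eq:key} follows from \eqref{eq:H}.
\end{proof}

\section{Proof of the estimates}\label{sec:proof}

For a tangent field $\xi$ with Euclidean coordinates $u_1,u_2,u_3$, define
\[
\Phi(\xi)=\bigl(\cQ(u_i,w_l)\bigr)_{1\le i\le3,\ 1\le l\le n}\in\R^{3n}.
\]
This makes sense because the $w_l$ have compact support.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof-main}

Let $\xi\in V$ satisfy $\Phi(\xi)=0$. For large $t$ we have $\varphi_t=1$ near the supports of the $w_l$, so $\varphi_tu_i\in W^\perp$ for each $i$. By \eqref{eq:nonneg}, \eqref{eq:key} and \eqref{eq:cutoff},
\begin{equation}\label{eq:squeeze}
0\ \le\ \sum_{i=1}^3\cQ(\varphi_tu_i,\varphi_tu_i)\ \le\ \frac Ct\,\sup_\Sig|\xi|^2-\int_{\dSig}H_{\dOm}|\xi|^2\dd\sigma .
\end{equation}
Letting $t\to\infty$, we find that $\xi$ vanishes at every point of $\dSig$ where $H_{\dOm}>0$. These points contain an arc, so $\xi=0$ by Lemma~\ref{lem:unique}. Thus $\Phi$ is injective on $V$, and Proposition~\ref{prop:dim} gives $m\le\dim V\le3n$. \qed

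\subsection{Proof of Theorem~\ref{thm:weak}}\label{subsec:proof-weak}

Let $\star V$ be the space obtained by rotating the fields of $V$ through a right angle. Its elements are bounded, harmonic and tangent to $\dSig$, and $\dim{\star V}=\dim V$. Formula \eqref{eq:length} holds for every harmonic field, and its right-hand side depends only on $|\xi|$. So \eqref{eq:key} also holds on $\star V$.

We claim that if $\xi$ belongs to $V$ or to $\star V$ and $\Phi(\xi)=0$, then
\begin{equation}\label{eq:robin}
D_\nu\xi=\II(N,N)\,\xi\quad\text{along }\dSig .
\end{equation}
Indeed, \eqref{eq:squeeze} holds for $\xi$, and each term of the sum is nonnegative. Since $H_{\dOm}\ge0$, each term tends to zero. As $\cQ$ is nondegenerate on $W$, any $v\in C_c^\infty(\Sig)$ splits as $w+v'$, with $w\in W$ and $v'\in W^\perp$. For large $t$, the Cauchy--Schwarz inequality for the nonnegative form $\cQ|_{W^\perp}$ gives
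\[
\cQ(u_i,v)^2=\cQ(\varphi_tu_i,v')^2\le\cQ(\varphi_tu_i,\varphi_tu_i)\,\cQ(v',v')\longrightarrow0 .
\]
Hence $\cQ(u_i,v)=0$ for every $v$. Integrating by parts, we obtain first $\Delta u_i+|A|^2u_i=0$ and then $\p_\nu u_i=\II(N,N)u_i$. This proves \eqref{eq:robin}.

\subsubsection*{Case A: $A\not\equiv0$}
The second fundamental form of $\Sig$ is the real part of a holomorphic quadratic differential. By the argument of Lemma~\ref{lem:unique}, it does not vanish identically along $\dSig$. It is symmetric and trace-free, so for at least one choice of $e\in\{\nu,\tau\}$ we have $\langle A\nu,e\rangle\ne0$ on some boundary arc. Put $V'=V$ if $e=\nu$, and $V'=\star V$ if $e=\tau$.

Let $\xi\in V'$ satisfy $\Phi(\xi)=0$, and write $\xi=ae$ along $\dSig$. The $N$-component of \eqref{eq:robin} reads
\[
0=\langle D_\nu\xi,N\rangle=-\langle\xi,A\nu\rangle=-a\,\langle A\nu,e\rangle .
\]
So $\xi$ vanishes on the arc, and $\xi=0$ by Lemma~\ref{lem:unique}. Therefore $m\le\dim V'\le3n$.

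\subsubsection*{Case B: $A\equiv0$}
Now $N$ is constant, and we may take $N=(0,0,1)$. Every tangent field has $u_3=0$, so $\Phi$ has rank at most $2n$. Let $\xi\in V$ satisfy $\Phi(\xi)=0$, and write $\xi=a\nu$ along $\dSig$. The symmetry of $\nabla\xi$ and \eqref{eq:robin} give
\[
\p_\tau a=\langle\nabla_\tau\xi,\nu\rangle=\langle\nabla_\nu\xi,\tau\rangle=0 .
\]
Thus $a$ is constant on each boundary curve. By Lemma~\ref{lem:unique}, its value on one fixed curve determines $\xi$. The kernel of $\Phi|_V$ therefore has dimension at most one, and $m\le2n+1$. Since $m\ge3$, this forces $n\ge1$, and so $m\le3n$. \qed

\section*{Statement on the use of generative AI}
This note was written by the language model Claude (Anthropic).

\end{document}
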